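\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Controllability of a Korteweg--de Vries equation\\ from measurable sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Korteweg--de Vries equation on an interval of non-critical length, with a right Neumann control that may act only on a measurable set of times $E\subset(0,T)$. We determine all sets $E$ for which the system is controllable. Exact controllability, for the linear equation and locally for the nonlinear one, holds if and only if $E$ is thick at the scale $(T-t)^{3/2}$ as $t\to T$. Null controllability holds for every set of positive measure, with bounded controls and at cost $Ke^{K/\sqrt{|E|}}$. The constant $K$ depends only on the length of the interval, and the exponent is optimal. As a consequence, time-optimal controls for the linear equation are unique and bang-bang.
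\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Fix $L,T>0$ and a measurable set $E\subset(0,T)$. We consider the KdV control system
\begin{equation}\label{NL}
\left\{
\begin{array}{ll}
\p_ty+\p_x^3y+\p_xy+y\p_xy=0&\text{in }(0,T)\times(0,L),\\
y(t,0)=y(t,L)=0&\text{in }(0,T),\\
\p_xy(t,L)=\one_E(t)u(t)&\text{in }(0,T),\\
y(0,x)=y^0(x)&\text{in }(0,L),
\end{array}\right.
\end{equation}
and its linearization at the origin
\begin{equation}\label{LIN}
\left\{
\begin{array}{ll}
\p_ty+\p_x^3y+\p_xy=0&\text{in }(0,T)\times(0,L),\\
y(t,0)=y(t,L)=0&\text{in }(0,T),\\
\p_xy(t,L)=\one_E(t)u(t)&\text{in }(0,T),\\
y(0,x)=y^0(x)&\text{in }(0,L).
\end{array}\right.
\end{equation}
The state $y(t)\in L^2(0,L)$ and the control $u(t)$ are real. The actuator is switched off outside $E$, and $E$ need not contain any interval. Our aim is to find out which sets $E$ give exact controllability, which give null controllability, and what a null control costs.

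\subsection{Review of the literature}
For $E=(0,T)$, Rosier \cite{Ros} proved that \eqref{LIN} is exactly controllable precisely when $L$ lies outside the set of critical lengths
\[
\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}:\ k,l\in\mathbb N^*\Big\}.
\]
He deduced the local exact controllability of \eqref{NL} for these lengths. The critical lengths are studied in \cite{CC,CKN,ZL}, among other works. Niu and Xiang \cite{NX} showed that, for $L\notin\mathcal N$, null controls cost at most $Ce^{C/\sqrt T}$. They report that H.-M.~Nguyen obtained this bound independently.

Control from measurable sets has mostly been developed for parabolic equations, where it yields the bang-bang property \cite{MS,Wan}. One approach \cite{MS,MRT} relies on Remez-type inequalities for exponential sums, such as that of Borwein and Erd\'elyi \cite{BE}. Another combines an interpolation inequality with a telescoping series at a density point of $E$ \cite{PW,AEWZ}. The interpolation inequality can be derived from analyticity in time \cite{WZ,EMZ}. In this second approach the constant depends on how $E$ is distributed near the density point. For KdV on the torus, Niu, Wang and Xiang \cite{NWX} treated internal controls on space-time measurable sets. We know of no earlier result of this kind for \eqref{NL} or \eqref{LIN}.

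\subsection{Motivations}
\subsubsection{Exact controllability}
Without control, \eqref{LIN} is smoothing. Hence $E$ must accumulate at $T$ if every state of $L^2(0,L)$ is to be reached. Rosier's theorem shows that a whole interval $(T-\varepsilon,T)$ is enough.
\begin{question}\label{P1}
For which measurable sets $E$ does Rosier's theorem remain true?
\end{question}

\subsubsection{Null controllability and its cost}
The semigroup of \eqref{LIN} is not an analytic semigroup \cite{CCST}, and its generator is not normal. The results on measurable sets for analytic semigroups and for unitary groups therefore do not apply.
\begin{question}\label{P2}
Is \eqref{LIN} null controllable whenever $|E|>0$? Can the cost be bounded in terms of $|E|$ alone?
\end{question}

\subsection{Statement of the results}
\subsubsection{Exact controllability results}
\begin{defi}\label{thick}
The set $E$ is \emph{thick at $T$} if there is $R>0$ such that
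\[
\liminf_{\tau\to0^+}\ \tau^{-3/2}\,\big|E\cap(T-\tau-R\tau^{3/2},\,T-\tau+R\tau^{3/2})\big|>0 .
\]
\end{defi}

The first theorem solves Problem \ref{P1}. Solutions of \eqref{NL} are taken in the space
\[
X_T=C([0,T];L^2(0,L))\cap L^2(0,T;H^1_0(0,L)).
\]

\begin{thm}\label{exact}
Let $L\notin\mathcal N$. The following statements are equivalent.
\begin{enumerate}
\item $E$ is thick at $T$.
\item For all $y^0,y^1\in L^2(0,L)$ there is $u\in L^2(E)$ such that the solution of \eqref{LIN} satisfies $y(T)=y^1$.
\item There are $\delta,C>0$ such that, if $\|y^0\|_{L^2}+\|y^1\|_{L^2}\le\delta$, then \eqref{NL} has a solution with $y(T)=y^1$ and
$\|u\|_{L^2(E)}\le C(\|y^0\|_{L^2}+\|y^1\|_{L^2})$.
\end{enumerate}
Moreover, for any $L>0$, if $E$ is not thick at $T$, then the final states of \eqref{NL}, over all $y^0\in L^2(0,L)$ and all $u\in L^2(E)$, form a meagre subset of $L^2(0,L)$.
\end{thm}

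The following examples show that the usual density of $E$ at $T$ does not decide the question.
\begin{itemize}
\item For $\beta>0$, let $E_\beta$ be the union of the left halves of the intervals $(T-n^{-\beta},T-(n+1)^{-\beta})$ contained in $(0,T)$. Every $E_\beta$ has left density $1/2$ at $T$. At distance $\tau$ from $T$, its gaps have length comparable to $\tau^{1+1/\beta}$. So exact controllability holds if and only if $\beta\le2$.
\item Remove from $(0,T)$ an interval of length $2^{-5n/4}$ around each point $T-2^{-n}$. The remaining set has left density $1$ at $T$, but exact controllability fails.
\item Replace each component of $E_2$ by a Cantor subset of half its measure. The new set is nowhere dense, and exact controllability holds.
\end{itemize}

\subsubsection{Null controllability results}
The second theorem solves Problem \ref{P2}.

\begin{thm}\label{null}
Let $L\notin\mathcal N$.
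\begin{enumerate}
\item There is $K=K(L)$ with the following property. For all $T>0$, all $E\subset(0,T)$ with $|E|>0$ and all $y^0\in L^2(0,L)$, some control steers \eqref{LIN} to $y(T)=0$ and satisfies
\begin{equation}\label{cost}
\|u\|_{L^\infty(E)}\le Ke^{K/\sqrt{|E|}}\,\|y^0\|_{L^2}.
\end{equation}
\item There is $K'=K'(L,T)$ such that, if $|E|>0$ and $\|y^0\|_{L^2}\le e^{-K'/\sqrt{|E|}}$, then \eqref{NL} has a solution with $y(T)=0$ and $\|u\|_{L^\infty(E)}\le e^{K'/\sqrt{|E|}}\|y^0\|_{L^2}$.
\end{enumerate}
\end{thm}

\begin{rem}
For $E=(0,T)$, estimate \eqref{cost} is the theorem of \cite{NX}, which our proof uses. The new point is that every measurable set obeys the bound known for an interval of the same measure. The power $|E|^{-1/2}$ cannot be improved; see Appendix \ref{A1}.
\end{rem}

\begin{coro}\label{bb}
Let $L\notin\mathcal N$, $y^0\ne0$ and $\varrho>0$. There is a least time $T^*>0$ at which \eqref{LIN}, with $E=(0,T^*)$, can be steered to $0$ by a control with $|u|\le\varrho$. This control is unique, and $|u(t)|=\varrho$ for almost every $t\in(0,T^*)$.
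\end{coro}

\subsection{Organization of the paper}
Section \ref{S2} outlines the argument and Section \ref{S3} lists the known results that we use. Section \ref{S4} studies the boundary trace of free solutions. The linear results are proved in Sections \ref{S5} and \ref{S6}, and the nonlinear ones in Section \ref{S7}. The appendix proves the optimality of \eqref{cost} and Corollary \ref{bb}.

\subsection*{Notations}
We write $\|\cdot\|$ for the norm of $L^2(0,L)$ and $\hat g(\xi)=\int_\R e^{-\ii\xi t}g(t)\,dt$. The centered Hardy--Littlewood maximal operator on $\R$ is $\mathcal M$. The semigroup $S(t)$ is generated by
\[
\mathcal A\varphi=-\varphi'''-\varphi',\qquad D(\mathcal A)=\{\varphi\in H^3(0,L):\varphi(0)=\varphi(L)=\varphi'(L)=0\}.
\]
For a possibly complex datum $w^0\in L^2(0,L)$, we always set
\[
w(t)=S(t)w^0,\qquad h(t)=\p_xw(t,0)\ \ (t>0),\qquad h(t)=0\ \ (t\le0).
\]
Finally, $F=\{T-t:t\in E\}$. In Sections \ref{S4} and \ref{S5}, the constants $c,C>0$ depend only on $L$.

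\section{Strategy of the proof}\label{S2}
By duality, both theorems reduce to lower bounds for $h$ on $F$. These are obtained in three stages.

\medskip\noindent\textbf{Stage 1: structure of the trace.}
We continue the Laplace transform of $h$ into part of the left half-plane. This shows that $h$ is holomorphic in a sector, with a bound $e^{C/\sqrt t}$. It also shows that near a time $t$, up to a bounded error, $h$ contains only frequencies below $Ct^{-3/2}$. The exponent has a simple origin. A wave of spatial frequency $k$ has time frequency about $k^3$ and leaves the interval after a time about $k^{-2}$.

\medskip\noindent\textbf{Stage 2: a sublevel estimate.}
We prove that the set of $t\in(0,T)$ where $|h(t)|\le e^{-M}\|w(T)\|$ has measure at most $CM^{-2}$. The proof cuts $(0,T)$ according to the decay of $\|w(t)\|$. The partition does not involve $E$, and this is why only $|E|$ appears in \eqref{cost}.

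\medskip\noindent\textbf{Stage 3: the threshold.}
If $E$ is thick at $T$, a Logvinenko--Sereda argument at the varying scale $t^{3/2}$ recovers the energy that leaves the interval at small times. Stage 2 recovers the rest. If $E$ is not thick at $T$, we focus wave packets so that they leave through the gaps of $F$.

\section{Preliminary}\label{S3}
\subsection*{Well-posedness}
We use the following standard facts \cite{Ros,CC}. Free solutions satisfy
\begin{equation}\label{energy}
\|w(t)\|^2+\int_0^t|h(s)|^2ds=\|w^0\|^2 .
\end{equation}
If a source $f\in L^1(0,T;L^2)$ is added to \eqref{LIN}, then
\begin{equation}\label{wp}
\|y\|_{X_T}+\|\p_xy(\cdot,0)\|_{L^2(0,T)}\le C_T\big(\|y^0\|+\|u\|_{L^2(E)}+\|f\|_{L^1(0,T;L^2)}\big),
\end{equation}
with $C_T$ nondecreasing in $T$. Since $\|\varphi\|_{L^\infty}^2\le\|\varphi\|\|\varphi'\|$ on $H^1_0(0,L)$, we also have
\begin{equation}\label{bil}
\|y\,\p_xz\|_{L^{4/3}(0,T;L^2)}\le C\|y\|_{X_T}\|z\|_{X_T}.
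\end{equation}
The operator $S(t)$ is compact for $t>0$. Indeed, if $w^0_n\rightharpoonup0$, then \eqref{wp} and the Aubin--Lions lemma give $w_n\to0$ in $L^2((0,t)\times(0,L))$. As $\|w_n(\cdot)\|$ is nonincreasing, $w_n(t)\to0$.

\subsection*{Duality argument}
Multiplying \eqref{LIN} by $w(T-t,L-x)$ and integrating by parts gives
\begin{equation}\label{dual}
\int_0^Ly(T,x)w^0(L-x)\,dx=\int_0^Ly^0(x)w(T,L-x)\,dx-\int_Eu(t)h(T-t)\,dt .
\end{equation}
Hence statement 2 of Theorem \ref{exact} is equivalent to the existence of $C$ such that
\begin{equation}\label{obsE}
\|w^0\|\le C\|h\|_{L^2(F)}\qquad\text{for all }w^0 .
\end{equation}
By the Hahn--Banach theorem, null controllability with $\|u\|_{L^\infty(E)}\le C\|y^0\|$ is equivalent to
\begin{equation}\label{obsN}
\|w(T)\|\le C\int_F|h(t)|\,dt\qquad\text{for all real }w^0 .
\end{equation}
Passing to complex data changes $C$ by at most a factor $2$. We can thus state the fast control theorem of Niu and Xiang in dual form.

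\begin{prop}[{\cite[Theorem 1.9]{NX}}]\label{fast}
Let $L\notin\mathcal N$. There is $C=C(L)$ such that
\[
\|w(\tau)\|\le Ce^{C/\sqrt\tau}\int_0^\tau|h(t)|\,dt\qquad\text{for all }w^0\text{ and }0<\tau\le1 .
\]
\end{prop}

Taking $\tau=1$ and using \eqref{energy}, we find $c_0\in(0,1]$ such that
\begin{equation}\label{decay}
\|w(t+1)\|\le e^{-c_0}\|w(t)\|,\qquad t\ge0 .
\end{equation}

\subsection*{Small values of holomorphic functions}
For a bounded interval $J$, let $D_J$ be the complex disc with the same center and radius $6|J|$.

\begin{lem}\label{remez}
Let $g\not\equiv0$ be bounded and holomorphic in $D_J$.
\begin{enumerate}
\item If $\sup_{D_J}|g|\le e^N\sup_J|g|$ with $N\ge1$, then, for an absolute constant $C$ and all $\eta>0$,
\[
\big|\{t\in J:|g(t)|\le\eta\sup\nolimits_J|g|\}\big|\le C|J|\,\eta^{1/(2N)} .
\]
\item For $\varepsilon,\gamma\in(0,1)$ there is $C_{\varepsilon,\gamma}$ such that, if $G\subset J$ and $|G|\ge\gamma|J|$, then
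\[
\sup_J|g|\le\varepsilon\sup_{D_J}|g|+\frac{C_{\varepsilon,\gamma}}{|J|}\int_G|g| .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Apply Kovrijkine's lemma \cite[Lemma 1]{Kov} around a point of $\overline J$ where $|g|$ is largest. Under the hypothesis of part 1, it gives
\[
\sup_J|g|\le(C|J|/|G|)^{N/\log2}\sup_G|g|
\]
for every $G\subset J$ of positive measure. Choosing $G$ to be the sublevel set proves part 1.

For part 2 we may assume $\sup_J|g|>\varepsilon\sup_{D_J}|g|$. Then part 1 holds with $N=1+\log(1/\varepsilon)$. So $|g|\ge\eta\sup_J|g|$ on half of $G$, for some $\eta=\eta(\varepsilon,\gamma)>0$.
\end{proof}

\section{Spectral analysis of the boundary trace}\label{S4}
In this section $L>0$ is arbitrary.

\subsection{The stationary problem}
Consider, for complex $\lambda$,
\begin{equation}\label{stat}
\phi'''+\phi'=\lambda\phi,\qquad\phi(0)=\phi(L)=0,\qquad\phi'(0)=1 .
\end{equation}
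For $\lambda>0$ the solutions are, up to normalization, the modulated functions of \cite{NX}. We need them in the region
\[
\Omega=\{\lambda=-\eta+\ii\xi:\ |\xi|\ge\xi_0,\ 0\le\eta\le|\xi|\},
\]
where $\xi_0=\xi_0(L)\ge1$ is large.

\begin{lem}\label{resolvent}
There is a function $H$, holomorphic near $\Omega$, such that $\hat h(\xi)=H(\ii\xi)$ for almost every $|\xi|\ge\xi_0$, and
\begin{equation}\label{Hbound}
|H(-\eta+\ii\xi)|\le C|\xi|^{-1/3}\exp\big(C_0\,\eta\,|\xi|^{-2/3}\big)\|w^0\|\qquad\text{in }\Omega .
\end{equation}
\end{lem}
\begin{proof}
Let $r_1,r_2,r_3$ be the roots of $r^3+r=\lambda$, with indices taken modulo $3$. Wherever $\Delta\ne0$, a solution of \eqref{stat} is
\[
\phi_\lambda(x)=\frac1\Delta\sum_{j=1}^3\big(e^{r_{j+2}L}-e^{r_{j+1}L}\big)e^{r_jx},\qquad
\Delta=\sum_{j=1}^3(r_{j+1}-r_{j+2})e^{r_jL}.
\]
By conjugation it suffices to estimate $\phi_\lambda$ for $\xi>0$, where $\arg\lambda\in[\pi/2,3\pi/4]$. With the principal cube root, the roots are holomorphic in $\lambda$ and
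\[
r_j=e^{2\pi\ii(j-1)/3}\lambda^{1/3}+O(|\lambda|^{-1/3}).
\]
For $\xi_0$ large this gives
\[
\Re r_1\ge\tfrac23|\lambda|^{1/3},\qquad\Re r_2\le0,\qquad\Re r_3\le\tfrac13|\lambda|^{1/3}.
\]
So the first term of $\Delta$ dominates, and $|\Delta|\ge c\,\xi^{1/3}e^{L\Re r_1}$. Each term of the numerator has the form $\pm e^{r_ix+r_jL}$ with $i\ne j$. It is therefore bounded by $e^{L\Re r_1}e^{L|\Re r_3|}$.

When $\eta=0$ we have $r_3=-\ii k$, where $k$ is the real root of $k^3-k=\xi$. Moreover
\[
|dr_3/d\lambda|=|3r_3^2+1|^{-1}\le C\xi^{-2/3}.
\]
Hence $|\Re r_3|\le C\eta\,\xi^{-2/3}$, and
\[
H(\lambda):=\int_0^Lw^0\phi_\lambda\,dx
\]
satisfies \eqref{Hbound}.

Integration by parts gives
\[
\frac d{dt}\int_0^Lw\,\phi_\lambda\,dx=\lambda\int_0^Lw\,\phi_\lambda\,dx-h(t),
\]
first for $w^0\in D(\mathcal A)$ and then for all $w^0$ by density. If $\lambda$ is near $\Omega$ and $\Re\lambda>0$, it follows that $H(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\,dt$. Since $h\in L^2(\R)$ by \eqref{energy}, we can let $\Re\lambda\to0$.
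\end{proof}

\subsection{Holomorphic extension}
\begin{prop}\label{holo}
After modification on a null set, $h|_{(0,\infty)}$ extends holomorphically to the sector $\Sigma=\{z:|\Im z|<\frac12\Re z\}$, and
\begin{equation}\label{holob}
|h(z)|\le e^{C/\sqrt{\Re z}}\,\|w^0\|\qquad\text{for }z\in\Sigma,\ \Re z\le3 .
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{inv}
h(t)=\lim_{\kappa\to\infty}\frac1{2\pi}\int_{-\kappa}^\kappa e^{\ii\xi t}\hat h(\xi)\,d\xi .
\end{equation}
\end{prop}
\begin{proof}
Let $\Gamma$ be the union of the two rays $\lambda=-\eta\pm\ii(\xi_0+\eta)$, $\eta\ge0$, oriented upwards. Put
\[
\tilde h(z)=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{\ii\xi z}\hat h(\xi)\,d\xi+\frac1{2\pi\ii}\int_\Gamma e^{\lambda z}H(\lambda)\,d\lambda .
\]
Let $z\in\Sigma$ and $t=\Re z$. On $\Gamma$ we have
\[
|e^{\lambda z}|\le e^{(\xi_0-\eta)t/2},\qquad|H(\lambda)|\le Ce^{C_0\eta^{1/3}}\|w^0\|,\qquad C_0\eta^{1/3}\le\frac{\eta t}4+\frac C{\sqrt t}.
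\]
Also $\|\hat h\|_{L^2}\le\sqrt{2\pi}\,\|w^0\|$. Thus $\tilde h$ is holomorphic in $\Sigma$ and satisfies \eqref{holob}.

Now fix $t>0$. By Cauchy's theorem, the truncated integral in \eqref{inv} differs from $\tilde h(t)$ by the tails of $\Gamma$ and by two horizontal segments at heights $\pm\kappa$. The tails tend to $0$. By \eqref{Hbound}, the segments contribute at most
\[
C\kappa^{-1/3}\|w^0\|\int_0^\kappa e^{-\eta(t-C_0\kappa^{-2/3})}d\eta,
\]
which also tends to $0$. So the truncated integrals converge pointwise to $\tilde h$ on $(0,\infty)$. They converge to $h$ in $L^2$, and hence $h=\tilde h$ almost everywhere on $(0,\infty)$.
\end{proof}

\subsection{Frequency localization}
Fix an even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\kappa>0$, define the entire function
\[
h_\kappa(z)=\frac1{2\pi}\int_\R e^{\ii\xi z}\chi(\xi/\kappa)\hat h(\xi)\,d\xi .
\]

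\begin{prop}\label{freq}
If $\kappa\ge\xi_0$ and $t\ge2C_0\kappa^{-2/3}$, then $|h(t)-h_\kappa(t)|\le C\|w^0\|$.
\end{prop}
\begin{proof}
Set $G(\lambda)=e^{\lambda t}H(\lambda)$. By \eqref{inv},
\[
h(t)-h_\kappa(t)=\frac1{2\pi}\int_{|\xi|\ge\kappa}\big(1-\chi(\xi/\kappa)\big)G(\ii\xi)\,d\xi
\]
as an improper integral. We estimate the part $\xi\ge\kappa$; the other part is symmetric.

Let $d=-1+\ii$. For $\xi\ge\kappa$ and $\eta\ge0$, the point $\ii\xi+d\eta$ lies in $\Omega$. By \eqref{Hbound} and the assumption on $t$,
\[
|G(\ii\xi+d\eta)|\le C\xi^{-1/3}e^{-\eta t/2}\|w^0\| .
\]
Define
\[
G_1(\xi)=d\int_0^\infty G(\ii\xi+d\eta)\,d\eta,\qquad G_2(\xi)=d^2\int_0^\infty\eta\,G(\ii\xi+d\eta)\,d\eta .
\]
These are the integrals of $G(\lambda)$ and of $(\lambda-\ii\xi)G(\lambda)$ from $\ii\xi$ to infinity. Cauchy's theorem gives $G_1'(\xi)=-\ii G(\ii\xi)$ and $G_2'=-\ii G_1$. Furthermore,
\[
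|G_j(\xi)|\le C\xi^{-1/3}t^{-j}\|w^0\|,\qquad j=1,2.
\]
Since $G(\ii\xi)=-G_2''(\xi)$, we may integrate by parts twice, with no boundary terms:
\[
\Big|\int_\kappa^\infty\big(1-\chi(\xi/\kappa)\big)G(\ii\xi)\,d\xi\Big|
=\Big|\int_\kappa^{2\kappa}\kappa^{-2}\chi''(\xi/\kappa)G_2(\xi)\,d\xi\Big|
\le\frac{C\|w^0\|}{\kappa^{4/3}t^2}.
\]
The last denominator is at least $4C_0^2$.
\end{proof}

\section{Part I: Null controllability}\label{S5}
Let $L\notin\mathcal N$. The main step is the following estimate, which does not involve $E$.

\begin{thm}\label{sub}
There is $C_1=C_1(L)$ such that, for all $T,M>0$ and all $w^0$ with $w(T)\ne0$, the set
\[
Z=\{t\in(0,T):\ |h(t)|\le e^{-M}\|w(T)\|\}
\]
has measure at most $C_1M^{-2}$.
\end{thm}

Throughout its proof we use the continuous nonincreasing function
\[
B(t)=M+\log\frac{\|w(t)\|}{\|w(T)\|},\qquad0\le t\le T .
\]
Note that $e^{-M}\|w(T)\|=e^{-B(t)}\|w(t)\|$ for every $t$.

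\subsection{Estimate on one interval}
\begin{lem}\label{one}
Let $0<s\le1$ and $0\le a\le T-2s$. If $B(a)-B(a+2s)\le2s^{-1/2}$, then
\[
|Z\cap(a+s,a+2s)|\le Cs\exp\big(-c\sqrt s\,B(a+2s)\big).
\]
\end{lem}
\begin{proof}
Put $b=a+2s$ and divide $(a+s,b)$ into $20$ equal intervals $J$. Each disc $D_J$ has radius $3s/10$. It lies in $a+\Sigma$, and its points satisfy $s/2\le\Re z-a\le3$. Proposition \ref{holo}, applied to the datum $w(a)$, gives
\[
\sup_{D_J}|h|\le e^{C/\sqrt s}\|w(a)\|\le e^{(C+2)/\sqrt s}\|w(b)\| .
\]
Proposition \ref{fast}, applied on $J$, and the monotonicity of $\|w\|$ give
\[
\sup_J|h|\ge e^{-C/\sqrt s}\|w(b)\| .
\]
So part 1 of Lemma \ref{remez} applies with $N=(2C+2)/\sqrt s$. On $Z\cap J$ we have
\[
|h|\le e^{-B(b)}\|w(b)\|\le e^{N-B(b)}\sup_J|h| .
\]
Therefore $|Z\cap J|\le Cs\,e^{-B(b)/(2N)}$, and we sum over $J$.
\end{proof}

\subsection{A partition adapted to the solution}
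\begin{proof}[Proof of Theorem \ref{sub}]
\textbf{Step 1: The partition.} Start from $t_0=T$. Given $t_k>0$, consider the function
\[
\ell\longmapsto\sqrt\ell\,\big(B(t_k-\ell)-B(t_k)\big),\qquad0\le\ell\le t_k .
\]
It is continuous, nondecreasing and zero at $\ell=0$. Let $\ell_k$ be the first point where it equals the constant $c_0$ of \eqref{decay}. If there is no such point, let $\ell_k=t_k$. In both cases $\ell_k\le1$, by \eqref{decay}. Set
\[
t_{k+1}=t_k-\ell_k,\qquad I_k=(t_{k+1},t_k),\qquad B_k=B(t_k).
\]
Every step that reaches $c_0$ increases $B_k$ by at least $c_0$. As $B(0)<\infty$, we have $t_n=0$ for some $n$. By construction, $B_0=M$ and
\begin{equation}\label{stop}
0\le B_{k+1}-B_k\le c_0\,\ell_k^{-1/2},\qquad\text{with equality on the right if }k\le n-2 .
\end{equation}

\textbf{Step 2: A first bound.} Let $s_i=2^{-i}\ell_k$ for $i\ge1$. Up to a countable set, $I_k$ is the union of the intervals $(t_{k+1}+s_i,\,t_{k+1}+2s_i)$. By \eqref{stop}, Lemma \ref{one} applies to each of them with $a=t_{k+1}$. Since $B\ge B_k$ on $I_k$,
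\begin{equation}\label{b1}
|Z\cap I_k|\le C\sum_{i\ge1}s_i\,e^{-cB_k\sqrt{s_i}}\le CB_k^{-2}.
\end{equation}

\textbf{Step 3: A second bound.} Suppose $k\le n-3$. Let $m\ge1$ be the first index with $s_m\le\ell_{k+1}$, so that $s_m\ge\frac12\min(\ell_k,\ell_{k+1})$. The intervals with $i>m$ fill $(t_{k+1},t_{k+1}+s_m)$. We apply Lemma \ref{one} to this interval as a whole, with $a=t_{k+1}-s_m\ge t_{k+2}$. This is allowed, because \eqref{stop} gives
\[
B(a)-B(a+2s_m)\le B_{k+2}-B_k\le2s_m^{-1/2}.
\]
Now use $s\,e^{-cB\sqrt s}\le CB^{-3}s^{-1/2}$ and the equality in \eqref{stop}:
\begin{equation}\label{b2}
|Z\cap I_k|\le CB_k^{-3}\sum_{i\le m}s_i^{-1/2}\le CB_k^{-3}\big(\ell_k^{-1/2}+\ell_{k+1}^{-1/2}\big)\le CB_k^{-3}(B_{k+2}-B_k).
\end{equation}

\textbf{Step 4: Summation.} For $x\ge0$ one has $\min(1,x)\le2\big(1-(1+x)^{-2}\big)$. With $x=B_{k+2}/B_k-1$, the bounds \eqref{b1} and \eqref{b2} combine into
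\[
|Z\cap I_k|\le C\big(B_k^{-2}-B_{k+2}^{-2}\big),\qquad k\le n-3 .
\]
The sum of these terms telescopes and is at most $2CM^{-2}$. At most two intervals remain, and each contributes at most $CM^{-2}$ by \eqref{b1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}, part 1]
We may assume $w(T)\ne0$ in \eqref{obsN}. Take $M=\sqrt{2C_1/|F|}$. Then $|Z|\le|F|/2$, so
\begin{equation}\label{obsF}
\|w(T)\|\le\frac2{|F|}\exp\Big(\sqrt{2C_1/|F|}\Big)\int_F|h(t)|\,dt .
\end{equation}
Since $|F|=|E|$, this gives \eqref{cost}.
\end{proof}

\section{Part II: Exact controllability}\label{S6}
We prove the equivalence of statements 1 and 2 in Theorem \ref{exact}. Write
\[
J_{\tau,R}=(\tau-R\tau^{3/2},\,\tau+R\tau^{3/2}).
\]

\subsection{Thickness is sufficient}
Let $E$ be thick at $T$. Then there are $R,\gamma,\tau_*>0$ such that $J_\tau:=J_{\tau,R}$ satisfies
\[
|F\cap J_\tau|\ge\gamma|J_\tau|\qquad\text{for }0<\tau\le\tau_* .
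\]
Constants may now depend on $R$ and $\gamma$. Put $\kappa=(4C_0/\tau)^{3/2}$. After reducing $\tau_*$, we have $\kappa\ge\xi_0$ and $J_\tau\subset(\tau/2,T)$. Proposition \ref{freq} then gives
\begin{equation}\label{e1}
|h-h_\kappa|\le C\|w^0\|\qquad\text{on }J_\tau .
\end{equation}

Next, $h_\kappa(z)=\int\kappa\,\check\chi(\kappa(z-s))h(s)\,ds$, where the inverse Fourier transform of $\chi$ satisfies
\[
|\check\chi(\zeta)|\le C(1+|\zeta|)^{-2}e^{2|\Im\zeta|}.
\]
The product $\kappa|J_\tau|$ does not depend on $\tau$. Consequently
\begin{equation}\label{e2}
\sup_{D_{J_\tau}}|h_\kappa|\le C\int_\R\frac{\kappa\,|h(s)|}{(1+\kappa|\tau-s|)^2}\,ds\le C\,\mathcal Mh(\tau).
\end{equation}

Apply part 2 of Lemma \ref{remez} to $h_\kappa$ with $G=F\cap J_\tau$. Together with \eqref{e1} and \eqref{e2}, it gives, for every $\varepsilon\in(0,1)$,
\[
|h(\tau)|\le C\varepsilon\,\mathcal Mh(\tau)+C_\varepsilon\,\mathcal M(\one_Fh)(\tau)+C_\varepsilon\|w^0\|,\qquad0<\tau\le\tau_* .
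\]
Take the norm in $L^2(0,\tau_0)$, with $\tau_0\le\tau_*$. By the maximal theorem and \eqref{energy},
\begin{align*}
\|w^0\|&\le\|h\|_{L^2(0,\tau_0)}+\|w(\tau_0)\|\\
&\le\big(C\varepsilon+C_\varepsilon\sqrt{\tau_0}\big)\|w^0\|+C_\varepsilon\|h\|_{L^2(F)}+\|w(\tau_0)\| .
\end{align*}
Choose $\varepsilon$, and then $\tau_0$, so that the first term is at most $\frac12\|w^0\|$. The set $F\cap(0,\tau_0)$ has positive measure. So \eqref{obsF}, used on $(0,\tau_0)$, bounds $\|w(\tau_0)\|$ by a multiple of $\|h\|_{L^2(F)}$. This proves \eqref{obsE}. \qed

\subsection{Thickness is necessary}
The next proposition contradicts \eqref{obsE} when $E$ is not thick at $T$.

\begin{prop}\label{packet}
Let $L>0$ and suppose that $E$ is not thick at $T$. Then there are data $w_n^0$ with $\|w^0_n\|=1$ and $w_n^0\rightharpoonup0$ whose traces satisfy $\|h_n\|_{L^2(F)}\to0$.
\end{prop}
\begin{proof}
\textbf{Step 1: A packet on the half-line.} For large $\xi>0$, let $k=k(\xi)$ be the real root of $k^3-k=\xi$, and put
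\[
\rho=-\tfrac12\big(\ii k+\sqrt{3k^2-4}\big).
\]
Both $\ii k$ and $\rho$ are roots of $r^3+r+\ii\xi=0$. Fix $g$ with $\hat g\in C_c^\infty(1,2)$ and $\|g\|_{L^2(\R)}=1$. For small $\tau>0$, set $\kappa=a\tau^{-3/2}$ with $a=(L/48)^{3/2}$, and define
\[
W(t,x)=\frac1{2\pi\sqrt\kappa}\int e^{\ii\xi(t-\tau)}\,\frac{e^{\ii kx}-e^{\rho x}}{\ii k-\rho}\,\hat g(\xi/\kappa)\,d\xi .
\]
Then $\p_tW+\p_x^3W+\p_xW=0$, $W(t,0)=0$, and
\[
\p_xW(t,0)=g_\tau(t):=\sqrt\kappa\,g(\kappa(t-\tau)).
\]

\textbf{Step 2: Smallness near the right endpoint.} We claim that for all $j,N\ge0$,
\begin{equation}\label{small}
|\p_x^jW|\le C_{j,N}\,\tau^N\qquad\text{on }[0,T]\times[L/2,L].
\end{equation}
The part containing $e^{\rho x}$ is exponentially small, since $\Re\rho\le-c\tau^{-1/2}$. In the other part put $\xi=\kappa\sigma$ with $\sigma\in[1,2]$. The phase becomes
\[
\Psi(\sigma)=\kappa\sigma(t-\tau)+k(\kappa\sigma)x .
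\]
For small $\tau$ we have $k\le2\kappa^{1/3}$, that is, $k^2\le L/(12\tau)$. Hence
\[
\Psi'(\sigma)=\kappa\Big(t-\tau+\frac x{3k^2-1}\Big)\ge\kappa\tau=a\tau^{-1/2},\qquad|\Psi^{(m)}|\le C_m\tau^{-1/2}\quad(m\ge2).
\]
The amplitude and all its $\sigma$-derivatives are $O(\kappa^{j/3+1/2})$. Repeated integration by parts proves \eqref{small}.

\textbf{Step 3: Exact solutions.} Let $\zeta$ be smooth, equal to $1$ on $[0,L/2]$ and to $0$ near $L$. Take $w^0=\zeta W(0,\cdot)$. The function $\zeta W$ satisfies the three homogeneous boundary conditions. By \eqref{small}, it solves the equation up to a source of size $O(\tau)$. So \eqref{wp} gives
\[
\|h-g_\tau\|_{L^2(0,T)}\longrightarrow0\qquad\text{as }\tau\to0 .
\]
Since $\kappa\tau\to\infty$, we have $\|g_\tau\|_{L^2(0,T)}\to1$. By \eqref{energy}, $\|w^0\|\ge1/2$ for small $\tau$.

For $\varphi\in C_c^\infty(0,L)$, the integrals of $\zeta\varphi$ against $e^{\ii kx}$ and $e^{\rho x}$ decay faster than any power of $\kappa$. Therefore $w^0/\|w^0\|\rightharpoonup0$.

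\textbf{Step 4: Choice of $\tau$.} As $E$ is not thick at $T$, there is a sequence $\tau_n\to0$ with $|F\cap J_{\tau_n,n}|\le\tau_n^{3/2}/n$. Then
\[
\int_F|g_{\tau_n}|^2dt\le\frac an\|g\|_{L^\infty}^2+\int_{|s|\ge an}|g(s)|^2ds\longrightarrow0 .
\]
The corresponding normalized data have the required properties.
\end{proof}

\section{Nonlinear case}\label{S7}
Let $\mathcal Lu$ be the final state of \eqref{LIN} when $y^0=0$. Every solution of \eqref{NL} satisfies
\begin{equation}\label{duh}
y(T)=S(T)y^0-Q(y)+\mathcal Lu,\qquad Q(y)=\int_0^TS(T-t)(y\p_xy)(t)\,dt .
\end{equation}

\subsection{End of the proof of Theorem \ref{exact}}
Assume statement 2. Then $\mathcal L:L^2(E)\to L^2(0,L)$ has a bounded right inverse $\mathcal R$, and we can argue as in \cite{Ros}. Given $z\in X_T$, solve \eqref{LIN} with source $-z\p_xz$ and control
\[
u=\mathcal R\big(y^1-S(T)y^0+Q(z)\big).
\]
The solution ends at $y^1$. By \eqref{wp} and \eqref{bil}, for small data the resulting map is a contraction on a ball of $X_T$ of radius $C(\|y^0\|+\|y^1\|)$. Its fixed point gives statement 3.

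Now let $L>0$ be arbitrary and suppose that $E$ is not thick at $T$. For $m\in\mathbb N$, let $Y_m$ be the set of final states of solutions of \eqref{NL} with $\|y\|_{X_T}+\|u\|_{L^2(E)}\le m$. For such solutions, \eqref{bil} gives
\[
Q(y)=S(\varepsilon)\int_0^{T-\varepsilon}S(T-\varepsilon-t)(y\p_xy)(t)\,dt+O(m^2\varepsilon^{1/4}),
\]
and the integral is bounded in $L^2(0,L)$. Since $S(\varepsilon)$ is compact, the terms $S(T)y^0-Q(y)$ stay in a fixed compact set.

Let $p_n(x)=w_n^0(L-x)$, with $w^0_n$ from Proposition \ref{packet}. By \eqref{dual},
\[
\Big|\int_0^L(\mathcal Lu)\,p_n\,dx\Big|\le m\|h_n\|_{L^2(F)}.
\]
Since $p_n\rightharpoonup0$, formula \eqref{duh} yields
\[
\sup_{z\in Y_m}\Big|\int_0^Lz\,p_n\,dx\Big|\longrightarrow0 .
\]
Over a ball of radius $r$ in the real space $L^2(0,L)$, the same supremum is at least $r/\sqrt2$, because $\|p_n\|=1$. So $Y_m$ is nowhere dense and $\bigcup_mY_m$ is meagre. By Baire's theorem, statement 3 fails. \qed

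\subsection{End of the proof of Theorem \ref{null}}
We use a quadratic iteration on successive time intervals, as in \cite{ACU}. Choose $0=T_0<T_1<\dots\le T$ such that
\[
|E\cap(T_n,T_{n+1})|=m_n:=2^{-n-1}|E| .
\]
Suppose that $y_n=y(T_n)$ has been constructed. On $(T_n,T_{n+1})$, use the control $u_n$ from part 1 that steers the linear solution $z_n$ from $y_n$ to $0$.

Let $\|\cdot\|_X$ denote the analogue of the $X_T$ norm on this interval. If $\|z_n\|_X$ is below a threshold depending only on $L$ and $T$, then \eqref{wp} and \eqref{bil} give a solution $y$ of the nonlinear equation with the same data, and $\|y-z_n\|_X\le C\|z_n\|_X^2$. Since $m_n\le T$, all constants can be absorbed in the exponentials. Thus there is $A=A(L,T)$ such that, whenever $e^{A/\sqrt{m_n}}\|y_n\|\le1$,
\[
\|u_n\|_{L^\infty}+\|y\|_X\le e^{A/\sqrt{m_n}}\|y_n\|,\qquad\|y_{n+1}\|\le e^{A/\sqrt{m_n}}\|y_n\|^2 .
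\]
Put $a_n=e^{2A/\sqrt{m_n}}\|y_n\|$. If $a_n\le1$, then
\[
a_{n+1}\le e^{(2\sqrt2-3)A/\sqrt{m_n}}a_n^2\le a_n^2 .
\]
So the construction continues for all $n$ provided $a_0\le1$, and
\[
\|u_n\|_{L^\infty}+\|y\|_X\le a_0\,e^{-A/\sqrt{m_n}}.
\]
These bounds are summable. Extending $y$ and $u$ by zero beyond $\lim T_n$ gives a solution in $X_T$ with $y(T)=0$ and $\|u\|_{L^\infty}\le a_0$. This proves part 2 with $K'=2\sqrt2A$. \qed

\appendix
\section{Complements on null controls}
\subsection{Optimality of the exponent}\label{A1}
We show that for $E=(0,T)$ and small $T$, the cost is at least $e^{c/\sqrt T}$. Let $\varepsilon=\sqrt T$ and
\[
W(t,x)=\int_\R\exp\big(\ii k(x-L/2)+\ii(k^3-k)t-\varepsilon k^2\big)\,dk .
\]
For $0\le t\le T$ and $|x-L/2|\ge L/4$, shift the contour to $\Im k=b\varepsilon^{-1}\operatorname{sgn}(x-L/2)$, with $0<b<1/6$. On the new contour the real part of the exponent is at most
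\[
-\frac{bL/4-b^2-b^3}\varepsilon-(1-3b)\,\varepsilon(\Re k)^2+b\varepsilon .
\]
For small $b$, it follows that $W$, $\p_xW$ and $\p_x^2W$ are $O(e^{-c/\varepsilon})$ in this region.

Take $\zeta\in C_c^\infty(0,L)$ equal to $1$ on $[L/4,3L/4]$, and let
\[
w^0=\zeta W(0,\cdot)=\zeta\sqrt{\pi/\varepsilon}\,e^{-(x-L/2)^2/(4\varepsilon)} .
\]
Applying \eqref{wp} to $w-\zeta W$ gives $\|h\|_{L^2(0,T)}\le Ce^{-c/\sqrt T}$. By \eqref{energy}, $\|w(T)\|\ge1$ for small $T$. The claim follows from \eqref{obsN}.

\subsection{Proof of Corollary \ref{bb}}
By \eqref{decay} and \eqref{cost}, an admissible null control exists for large times: let the solution decay freely, then control it during one unit of time. Weak-$*$ compactness shows that the infimum $T^*$ of the admissible times is attained. It is positive because $y^0\neq0$.

The rest is the time-shift argument of \cite{MS}. Let $u$ be an optimal control, with state $y$. Suppose that $|u|\le\varrho-\varepsilon$ on a set $G\subset(0,T^*)$ of positive measure, for some $\varepsilon>0$. For $0<\delta<|G|/2$, the control $u(\cdot+\delta)$ steers $y(\delta)$ to $0$ in time $T^*-\delta$.

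The set $(G-\delta)\cap(0,T^*-\delta)$ has measure at least $|G|/2$, and $y^0-y(\delta)\to0$ as $\delta\to0$. By \eqref{cost}, for small $\delta$ a control supported in this set and bounded by $\varepsilon$ steers $y^0-y(\delta)$ to $0$ in the same time. The sum of the two controls is admissible, which contradicts the minimality of $T^*$. Hence $|u|=\varrho$ almost everywhere.

The average of two optimal controls is optimal, so it also has modulus $\varrho$ almost everywhere. The two controls therefore coincide. \qed

\end{document}
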